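# Data assimilation for the rotating Oberbeck–Boussinesq system by two energy estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feireisl, Gwiazda and Świerczewska-Gwiazda proved that nudging the velocity alone recovers both velocity and temperature, exponentially fast, in the rotating Oberbeck–Boussinesq system. We prove this theorem with two $L^2$ energy estimates. The proof uses no maximum principle, no compactness argument and no regularity theory. It applies to all weak solutions and removes the restriction $\alpha<1$ on the nonlocal boundary condition. We then give short proofs of their other theorems, which are not needed for convergence.

## 1. The theorem

Let $D\subset\mathbb R^2$ be a bounded $C^2$ domain and $\Omega=D\times(0,1)$. We regard functions and vector fields on $D$ as functions and horizontal fields on $\Omega$ that do not depend on $x_3$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, $\overline f$ for the mean of $f$ over $\Omega$, and $\langle f\rangle=\int_0^1f\,dx_3$.

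In the normalisation of [FGS, §2.1], the rotating Oberbeck–Boussinesq system is

$$
\begin{aligned}
&\partial_tu+u\cdot\nabla u+\nabla\Pi=\mu\Delta u-\langle\Theta\rangle g,\quad \operatorname{div}u=0 &&\text{in }D, && u|_{\partial D}=0,\\
&\partial_t\Theta+\operatorname{div}(\Theta u)=\kappa\Delta\Theta &&\text{in }\Omega, && \Theta|_{\partial\Omega}=b-\alpha\overline\Theta .
\end{aligned}\tag{1}
$$

Here $\mu,\kappa>0$, $\alpha\ge0$, $b\in C^2(\mathbb R^3)$, and $g\in L^\infty(D)^2$ is the horizontal gradient of the forcing potential. The *data* are $D,\mu,\kappa,\alpha$, $G=\|g\|_\infty$ and $\|b\|_{H^2(\Omega)}$. Unless stated otherwise, positive constants $c,C,C_i$ depend only on the data.

The *nudged system* for $(v,\widetilde\Theta)$ is (1) with the extra force $-\Lambda I[v-u]$ in the momentum equation. We assume only that the interpolant $I$ satisfies

$$\|I[f]-f\|\le h\|\nabla f\|\qquad\text{for } f\in H^1_0(D)^2.\tag{2}$$

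By Poincaré's inequality, the interpolants $I_\delta$ of [FGS] satisfy (2) with $h\to0$ as $\delta\to0$.

Let $H$ and $V$ be the closures in $L^2(D)^2$ and $H_0^1(D)^2$ of the solenoidal test fields. A *weak solution* of either system has, on bounded time intervals, velocity in $L^\infty_tH\cap L^2_tV$ and temperature in $L^\infty_tL^2\cap L_t^2H^1$. It satisfies the equations in $V'$ and $H^{-1}(\Omega)$, and the boundary conditions in the trace sense. The solutions considered in [FGS] are of this kind.

**Theorem 1.** *There is $\Lambda_0$, depending only on the data, with the following property. Let $\Lambda\ge\Lambda_0$ and $4\Lambda h^2\le\mu$. Let $(u,\Theta)$ be a weak solution of (1) on $[0,\infty)$, and let $(v,\widetilde\Theta)$ be a weak solution of the nudged system. Then*

$$\|(v-u)(t)\|+\|(\widetilde\Theta-\Theta)(t)\|\le C_*e^{-4\kappa t}\big(\|(v-u)(0)\|+\|(\widetilde\Theta-\Theta)(0)\|\big),\tag{3}$$

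*where $C_*$ depends only on the data and on an upper bound for $\|u(0)\|+\|\Theta(0)\|$.*

*If $(u,\Theta)$ is an entire solution (defined for all $t\in\mathbb R$) that is bounded in $L^2$, then*

$$\|(v-u)(t)\|+\|(\widetilde\Theta-\Theta)(t)\|\le Ce^{-4\kappa t}\big(1+\|v(0)\|+\|\widetilde\Theta(0)\|\big).\tag{4}$$

### Previous work

Nudging with general interpolants is due to Azouani, Olson and Titi [AOT]. Farhat, Jolly and Titi [FJT] showed that velocity observations suffice for planar Bénard convection. System (1) was derived by Fanelli and Feireisl [FF].

The main theorem of Feireisl, Gwiazda and Świerczewska-Gwiazda [FGS, Theorem 4.1] is estimate (4), with an unspecified rate, for reference solutions on the trajectory attractor $\mathcal A$. This is a set of bounded entire solutions, which they construct for $0<\alpha<1$. Theorem 1 therefore contains their theorem. Their argument, the only one I know, has six stages:

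1. Strong solutions, using a $W^{2,q}$ harmonic extension of $b$ and maximal regularity.
2. A maximum principle for the nonlocal boundary condition, which needs $\alpha<1$.
3. An $L^2$ absorbing set, by a compactness argument of Feireisl, Rocca and Schimperna [FRS] in which the initial time tends to $-\infty$.
4. A uniform bound for $\|\nabla u(t)\|$, from Gerhardt's $H^2$ estimate.
5. A uniform bound for $\|\Theta(t)\|_\infty$, from an $H^2$ estimate and the maximum principle.
6. An energy estimate for the error, which uses the bounds of stages 4 and 5.

Feireisl and Petcu [FP] later treated the non-rotating system with the same boundary condition and noisy data. They nudge both unknowns and assume an $L^\infty$ bound on the reference solution.

### What is new

We replace stages 1–5 by one $L^2$ estimate. This is possible because stage 6, once the velocity error is given a time-dependent weight, needs only the energy bounds of the reference solution. The whole proof is in Sections 2 and 3. It also gives more: every $\alpha\ge0$, every weak reference solution, and an explicit rate. We do not optimise $\Lambda_0$.

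The individual devices have precedents. The modified $L^2$ norm is the thermal energy used in [FRS, FGS]. Small extensions of boundary data go back to Hopf [H]. Applying planar inequalities slice by slice is customary for the primitive equations [CT]. The nudging term is handled as in [AOT, FJT]. Integral weights like ours are used to construct strict Lyapunov functions in control theory [MM].

Sections 4 and 5 recover Theorems 2.1, 3.4 and 5.1 of [FGS]. They play no part in the proof of Theorem 1.

## 2. Two observations

**A change of inner product absorbs the nonlocal term.** Put

$$Mf=f+\alpha\overline f,\qquad \|f\|_\alpha^2=(f,Mf),\qquad W=\{z\in H^1(\Omega):Mz\in H^1_0(\Omega)\}.$$

The operator $M$ is symmetric, $M^{-1}f=f-\frac{\alpha}{1+\alpha}\overline f$, and $\nabla Mf=\nabla f$. The norm $\|\cdot\|_\alpha$ is a Hilbert norm equivalent to $\|\cdot\|$.

The boundary condition says that $M\Theta-b\in H^1_0(\Omega)$. So the difference $z$ of two functions that satisfy it lies in $W$, and $Mz$ is an admissible test function. Poincaré's inequality in $x_3$ gives

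$$\|z\|\le\|z\|_\alpha\le\|Mz\|\le\pi^{-1}\|\nabla z\|\qquad(z\in W).\tag{5}$$

**The nonlinear terms are two-dimensional.** Put $[f]=\|f\|_{L^2(0,1;L^4(D))}$. Apply Ladyzhenskaya's inequality $\|f\|_{L^4(D)}^2\le C\|f\|_{L^2(D)}\|f\|_{H^1(D)}$ and Hölder's inequality on each horizontal slice, and integrate in $x_3$. For $f\in H^1(\Omega)$ and $w\in V$ this gives

$$[f]^2\le C\|f\|\,\|f\|_{H^1},\qquad \|fw\|^2\le[f]^2[w]^2\le C[f]^2\|w\|\,\|\nabla w\|.\tag{6}$$

We also have the usual cancellation $(fw,\nabla f)=\frac12\int_\Omega w\cdot\nabla(f^2)=0$.

By (6), the fluxes $u\otimes u$ and $\Theta u$ of a weak solution lie in $L^2_tL^2$. Hence $\partial_tu\in L^2_tV'$ and $\partial_t\Theta\in L^2_tH^{-1}$, and likewise for the nudged system. The Lions–Magenes lemma [T1, Ch. III, Lemma 1.2] therefore applies to the dense embeddings $V\subset H$ and $W\subset(L^2,\|\cdot\|_\alpha)$. It shows that weak solutions are continuous in $L^2$ and justifies the energy identities below. In particular, $\partial_tz$ tested with $Mz$ equals $\frac12\frac d{dt}\|z\|_\alpha^2$.

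## 3. Proof of Theorem 1

### Step 1. The energy of the reference solution

Given $\varepsilon>0$, choose a cutoff $\chi\in C_c^\infty(\Omega)$ so close to $1$ in $L^4(\Omega)$ that

$$\tau=M^{-1}\big((1-\chi)b\big)\quad\text{satisfies}\quad[\tau]\le C\|b\|_{L^\infty(\Omega)}[1-\chi]\le\varepsilon .$$

Since $M\tau-b=-\chi b\in H^1_0(\Omega)$, we have $\zeta=\Theta-\tau\in W$. Test (1) with $M\zeta$ and with $u$:

$$
\begin{aligned}
\tfrac12\tfrac d{dt}\|\zeta\|_\alpha^2+\kappa\|\nabla\zeta\|^2&=(\tau u-\kappa\nabla\tau,\nabla\zeta),\\
\tfrac12\tfrac d{dt}\|u\|^2+\mu\|\nabla u\|^2&=-((\zeta+\tau)g,u).
\end{aligned}
$$

By (6), $\|\tau u\|\le C\varepsilon\|\nabla u\|$. The inequalities of Young and Poincaré now give, with $C_0$ independent of $\varepsilon$,

$$
\begin{aligned}
\tfrac d{dt}\|\zeta\|_\alpha^2+\kappa\|\nabla\zeta\|^2&\le C_0\varepsilon^2\|\nabla u\|^2+C_0\|\nabla\tau\|^2,\\
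\tfrac d{dt}\|u\|^2+\mu\|\nabla u\|^2&\le C_0\|\nabla\zeta\|^2+C_0\|\tau\|^2.
\end{aligned}
$$

Fix $\varepsilon=\min(\mu,\kappa)/(2C_0)$, which also fixes $\tau$. Add $\varepsilon$ times the second inequality to the first:

$$\tfrac d{dt}\big(\|\zeta\|_\alpha^2+\varepsilon\|u\|^2\big)+\tfrac\kappa2\|\nabla\zeta\|^2+\tfrac{\varepsilon\mu}2\|\nabla u\|^2\le C.$$

Write $N=\|u\|^2+\|\Theta\|^2$. The inequalities of Poincaré and Gronwall, followed by integration over $(t,t+1)$, give

$$N(t)+\int_t^{t+1}\big(\|u\|_{H^1}^2+\|\Theta\|_{H^1}^2\big)\,ds\le C\big(1+e^{-ct}N(0)\big).\tag{7}$$

By (6), it follows that

$$\int_t^{t+1}\big([u]^4+[\Theta]^4\big)\,ds\le C\big(1+e^{-ct}N(0)\big)^2.\tag{8}$$

### Step 2. The energy of the error

Put $w=v-u\in V$, $z=\widetilde\Theta-\Theta\in W$, $X=\|w\|^2$ and $Y=\|z\|_\alpha^2$. Subtract the two systems and test with $w$ and $Mz$. The terms $v\cdot\nabla w$ and $v\cdot\nabla z$ drop out, leaving

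$$
\begin{aligned}
\tfrac12X'+\mu\|\nabla w\|^2+\Lambda X&=(w\cdot\nabla w,u)+\big(\Lambda(w-I[w])-zg,\,w\big),\\
\tfrac12Y'+\kappa\|\nabla z\|^2&=(\Theta w,\nabla z).
\end{aligned}
$$

By (2), the last term of the first line is at most $\frac\Lambda2X+\Lambda h^2\|\nabla w\|^2+\frac{G^2}\Lambda Y$. Apply Young's inequality to the two transport terms, and use (5) and $\Lambda h^2\le\mu/4$:

$$X'+\tfrac\mu2\|\nabla w\|^2+\Lambda X\le\tfrac1\mu\big\||u|\,w\big\|^2+\tfrac{2G^2}\Lambda Y,\tag{9}$$

$$Y'+\pi^2\kappa Y\le\tfrac1\kappa\|\Theta w\|^2.\tag{10}$$

By (6) and Young's inequality,

$$\tfrac1\mu\big\||u|\,w\big\|^2+\tfrac1\kappa\|\Theta w\|^2\le\tfrac\mu2\|\nabla w\|^2+KX,\qquad K(t)=C_1\big([u]^4+[\Theta]^4\big).\tag{11}$$

Multiply (9) by any weight $\varphi(t)\ge1$, add (10), and use (11):

$$\varphi X'+Y'+(\Lambda-K)\varphi X+\Big(\pi^2\kappa-\frac{2G^2\varphi}\Lambda\Big)Y\le0.\tag{12}$$

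### Step 3. The weight

Estimate (8) controls $K$ only on average, so we choose $\varphi$ to replace $K$ by an average of $K$. Let

$$\psi(t)=\int_t^\infty e^{t-s}K(s)\,ds,\qquad\varphi=e^{\psi},\qquad E=\varphi X+Y.$$

Summing (8) over unit intervals gives $0\le\psi(t)\le C_2(1+e^{-ct}N(0))^2$. Since $\varphi'=(\psi-K)\varphi$, inequality (12) becomes

$$E'+(\Lambda-\psi)\varphi X+\Big(\pi^2\kappa-\frac{2G^2e^\psi}\Lambda\Big)Y\le0.\tag{13}$$

Set

$$R=4C_2,\qquad \Lambda_0=\max\{R+8\kappa,\ 2G^2e^R/\kappa\},\qquad t_0=c^{-1}\log(1+N(0)).$$

For $t\ge t_0$ we have $\psi\le R$. As $\pi^2>9$, (13) then gives $E'\le-8\kappa E$. For $t\le t_0$, (13) gives $E'\le C_*E$, with $C_*$ depending only on the data and a bound for $N(0)$. Since $X+Y\le E\le C_*(X+Y)$, estimate (3) follows.

Finally, let $(u,\Theta)$ be entire and bounded in $L^2$. Apply (7) with the initial time tending to $-\infty$. This gives $N(0)\le C$, so (3) implies (4). ∎

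**Remarks.** (i) The proof uses only that $D$ is Lipschitz and that $b\in H^1(\Omega)\cap L^\infty(\Omega)$.

(ii) If one takes as given the uniform bounds in the definition of $\mathcal A$, then $K$ is bounded and (12) with $\varphi=1$ already proves [FGS, Theorem 4.1]. Steps 1 and 3 take the place of all the work that establishes those bounds.

## 4. Well-posedness and the absorbing set

We now recover Theorems 2.1 and 3.4 of [FGS], for every $\alpha\ge0$. Write $\mathcal X_q=W^{1,q}(0,T;L^q)\cap L^q(0,T;W^{2,q})$.

**Theorem 2.**

(a) *For each $(u_0,\Theta_0)\in H\times L^2(\Omega)$, system (1) has a unique global weak solution. It depends continuously on the initial value.*

(b) *There is $\mathcal E$, depending only on the data, such that after a time depending only on the data and a bound for $N(0)$,*

$$\|u(t)\|_{H^1}+\|\Theta(t)\|_{H^1}+\|\Theta(t)\|_\infty+\int_t^{t+1}\big(\|(u,\Theta)\|_{H^2}^2+\|\partial_t(u,\Theta)\|^2\big)\,ds\le\mathcal E .$$

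(c) *Let $2\le p<\infty$, $u_0\in V\cap W^{2-2/p,p}(D)$ and $\Theta_0\in H^2(\Omega)\cap W^{2-2/p,p}(\Omega)$, with $M\Theta_0-b\in H^1_0(\Omega)$. Then, for every $T$,*

$$u,\Theta\in\mathcal X_p,\qquad\Theta\in L^\infty(0,T;H^2),\qquad\partial_t\Theta\in L^\infty(0,T;L^2).$$

The proof uses two classical linear facts, for the Stokes operator on $D$ and for the Dirichlet Laplacian on $\Omega$.

* **(L1)** The $H^2$ norm of the solution of the stationary problem is bounded by a constant times the $L^2$ norm of the right-hand side [T1, GT].
* **(L2)** Let $2\le q<\infty$. Suppose the right-hand side is in $L^q_{t,x}$, and the initial value is in $W^{2-2/q,q}$, has zero trace and, for Stokes, is solenoidal. Then the solution of the evolution problem is in $\mathcal X_q$ [S, FKS, A, LSU].

As in [FGS], odd reflection in $x_3$ reduces the statements on $\Omega$ to those on $D\times(\mathbb R/2\mathbb Z)$, which has a $C^2$ boundary.

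**Proof of (a).** Give $H\times L^2(\Omega)$ the norm $\|\cdot\|_\alpha$ on its second factor. Let $A$ be the positive self-adjoint operator of the form $\mu\|\nabla u\|^2+\kappa\|\nabla\zeta\|^2$ on $\mathcal V=V\times W$. It has compact inverse.

Since $\nabla M=\nabla$, we have $A(u,\zeta)=(-\mu P\Delta u,-\kappa\Delta\zeta)$, where $P$ is the Leray projection. Applying (L1) to $u$ and $M\zeta$ gives $\|U\|_{H^2}\le C\|AU\|$. For $U=(u,\Theta-\tau)$, system (1) reads

$$U'+AU=f(U),\qquad f(U)=\big(-P(u\cdot\nabla u+\langle\Theta\rangle g),\ \kappa\Delta\tau-u\cdot\nabla\Theta\big).$$

Take Galerkin approximations in eigenfunctions of the two components of $A$. Step 1 applies to them unchanged, so they are global and satisfy (7) and (8). On bounded time intervals their fluxes are bounded in $L^2_tL^2$, and hence their time derivatives are bounded in $L^2_t\mathcal V'$. By the Aubin–Lions lemma, a subsequence converges strongly in $L^2_tL^2$. This identifies the weak limits of the fluxes, so the limit is a weak solution.

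For two solutions of (1), repeat Step 2 with $\Lambda=0$ and $\varphi=1$, using $2|(zg,w)|\le X+G^2Y$. The result is

$$(X+Y)'\le(K+1+G^2)(X+Y).$$

This gives uniqueness and continuous dependence.

**Proof of (b).** Put $Q=1+\|A^{1/2}U\|^2$. Applying (6) to $\nabla u$ and $\nabla\Theta$ gives

$$\|f(U)\|^2\le CQ+C[u]^2Q^{1/2}(1+\|AU\|)\le\tfrac12\|AU\|^2+C(1+K)Q .$$

Testing the Galerkin equations with $AU$ therefore yields

$$Q'+\tfrac12\|AU\|^2\le C(1+K)Q.\tag{14}$$

For large $t$, (7) and (8) bound the integrals of $Q$ and $K$ over $(t-1,t)$ by $C$. Apply Gronwall's inequality on $(s,t)$ and average over $s\in(t-1,t)$. This gives $Q(t)\le C$. Integrating (14) then bounds $\int_t^{t+1}\|AU\|^2$, and the equation bounds $\int_t^{t+1}\|U'\|^2$. These bounds pass to the limit.

Since $\overline\Theta$ is already controlled by (7), the ordinary maximum principle suffices for the $L^\infty$ bound:

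$$\|\Theta(t)\|_\infty\le m:=\max\Big\{\|\Theta(s)\|_\infty,\ \|b\|_{L^\infty(\Omega)}+\alpha\sup_{[s,t]}|\overline\Theta|\Big\}.\tag{15}$$

Indeed, $(\pm\Theta-m)_+$ lies in $H^1_0(\Omega)$ and vanishes at time $s$, and testing with it shows that its $L^2$ norm does not increase. For large $t$, choose $s\in(t-1,t)$ with $\|\Theta(s)\|_{H^2}\le C$, and use $H^2(\Omega)\subset L^\infty(\Omega)$.

**Proof of (c).** Here constants may also depend on $T$ and the initial value. Since $U(0)\in\mathcal V$, (14) gives $u,\Theta\in\mathcal X_2\cap L^\infty_tH^1$. By (15), $\Theta$ is bounded.

*The time derivative.* Test the temperature equation with $M(\Theta-\Theta_0)$:

$$\tfrac12\tfrac d{dt}\|\Theta-\Theta_0\|_\alpha^2\le\big(\kappa\Delta\Theta_0-u\cdot\nabla\Theta_0,\,M(\Theta-\Theta_0)\big)\le C\|\Theta-\Theta_0\|_\alpha .$$

Hence $\|\Theta(s)-\Theta_0\|_\alpha\le Cs$. Inequality (10) uses only the temperature equations, so it applies to the solution and its time shift by $s\in(0,1)$. It gives

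$$\|\Theta(t+s)-\Theta(t)\|_\alpha^2\le Cs^2+C\int_0^t\|u(\sigma+s)-u(\sigma)\|^2d\sigma\le Cs^2 .$$

Thus $\partial_t\Theta\in L^\infty_tL^2$. Now (L1) and (6), applied to $\kappa\Delta\Theta=\partial_t\Theta+u\cdot\nabla\Theta$, give $\|\Theta\|_{H^2}\le C(1+\|\Theta\|_{H^2}^{1/2})$ for almost every $t$. So $\Theta\in L^\infty_tH^2$.

*Higher integrability.* Suppose $u,\Theta\in\mathcal X_q$ with $2\le q<p$. The Gagliardo–Nirenberg inequalities

$$\|\nabla u\|_{L^{2q}(D)}^2\le C\|u\|_{H^1}\|u\|_{W^{2,q}},\qquad\|\nabla\Theta\|_{L^{2q}(\Omega)}^2\le C\|\Theta\|_\infty\|\Theta\|_{W^{2,q}}$$

put both gradients in $L^{2q}_{t,x}$. Since $u\in L^\infty_tH^1\subset L^\infty_tL^{6q}$, both $u\cdot\nabla u$ and $u\cdot\nabla\Theta$ lie in $L^r_{t,x}$ for $r=\min(p,3q/2)$.

The function $Z=M\Theta-b$ vanishes on $\partial\Omega$ and solves

$$\partial_tZ-\kappa\Delta Z=-u\cdot\nabla\Theta+\alpha\,\overline{\partial_t\Theta}+\kappa\Delta b .$$

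The last two terms are bounded, and so is $\langle\Theta\rangle g$. By (L2), $u$ and $Z$ lie in $\mathcal X_r$, and hence so does $\Theta$. Starting from $q=2$, we reach $p$ in finitely many steps. ∎

By (a) and (b), the solution semigroup on $H\times L^2(\Omega)$ is continuous and has a compact absorbing set. It therefore has a nonempty compact global attractor [T2, Ch. I, Theorem 1.1]. Its complete orbits are the $L^2$-bounded entire solutions. They satisfy the bounds of (b) for all $t\in\mathbb R$, and these are the bounds that define $\mathcal A$ in [FGS].

## 5. Observations from the compressible system

Suppose the observed velocity is $u+\eta$, with $\eta\in L^2_tH^1_0(D)^2$, so that the nudging force is $-\Lambda I[w-\eta]$. By (2),

$$\|I[w-\eta]-w\|\le h\|\nabla w\|+r,\qquad r=\|\eta\|+h\|\nabla\eta\|.$$

The only change in the proof of Theorem 1 is an extra term $2\Lambda\varphi r\|w\|\le C_*\Lambda r\sqrt E$ on the right of (13). Gronwall's inequality for $\sqrt E$ shows that (3) holds with the additional term

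$$C_*\Lambda\int_0^te^{-4\kappa(t-s)}r(s)\,ds.\tag{16}$$

Now let $(\varrho_\epsilon,\vartheta_\epsilon,u_\epsilon)$ be weak solutions of the rotating Navier–Stokes–Fourier system at Mach number $\epsilon$. As in [FGS, §5], let $D$ be a disc and let the initial data be well prepared around a constant state $(\varrho_*,\vartheta_*)$. Put

$$\theta_\epsilon=M^{-1}\Big(\frac{\vartheta_\epsilon-\vartheta_*}{\epsilon}\Big).$$

Like [FGS], we take the singular limit from [FF, Theorem 3.1]. On bounded time intervals it gives

$$u_\epsilon\to u\ \text{ in }L^2_tH^1,\qquad\varrho_\epsilon u_\epsilon\to\varrho_*u\ \text{ and }\ \theta_\epsilon\to\theta\ \text{ in }L^\infty_tL^1 .$$

Here $(u,\theta)$ solves (1) once the momentum equation is divided by $\varrho_*$ and a fixed polynomial is added to $\theta$. This is the normalisation of [FGS, §2.1], and it does not affect differences of temperatures.

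Let $(v,\widetilde\theta)$ be the solution nudged towards the horizontal part of $u_\epsilon$, averaged in $x_3$ because $I$ acts on planar fields. Then $\eta\to0$ in $L^2_tH^1_0$, so (16) tends to zero locally uniformly in $t$. The triangle inequality gives, for almost every $t$,

$$\|(\varrho_\epsilon u_\epsilon-\varrho_*v)(t)\|_{L^1}+\|(\theta_\epsilon-\widetilde\theta)(t)\|_{L^1}\le C_*\big(1+\|v(0)\|+\|\widetilde\theta(0)\|\big)e^{-4\kappa t}+o(1),$$

where $o(1)\to0$ as $\epsilon\to0$, uniformly on bounded time intervals. This is [FGS, Theorem 5.1], with the temperature centred at $\vartheta_*$ as in [FF]. The limit solution need not lie on the attractor, and (3) covers that case.

## References

[A] H. Amann, On the strong solvability of the Navier–Stokes equations, *J. Math. Fluid Mech.* 2 (2000), 16–98.

[AOT] A. Azouani, E. Olson, E. S. Titi, Continuous data assimilation using general interpolant observables, *J. Nonlinear Sci.* 24 (2014), 277–304.

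[CT] C. Cao, E. S. Titi, Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics, *Ann. of Math.* 166 (2007), 245–267.

[FF] F. Fanelli, E. Feireisl, On the Rayleigh–Bénard convection problem for rotating fluids, arXiv:2508.02933.

[FGS] E. Feireisl, P. Gwiazda, A. Świerczewska-Gwiazda, On a system of equations arising in meteorology: Well-posedness and data assimilation, arXiv:2602.02328.

[FJT] A. Farhat, M. S. Jolly, E. S. Titi, Continuous data assimilation for the 2D Bénard convection through velocity measurements alone, *Physica D* 303 (2015), 59–66.

[FKS] R. Farwig, H. Kozono, H. Sohr, On the Stokes operator in general unbounded domains, *Hokkaido Math. J.* 38 (2009), 111–136.

[FP] E. Feireisl, M. Petcu, A continuous data assimilation method for a variant of Oberbeck–Boussinesq system with randomly perturbed data, arXiv:2607.04458.

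[FRS] E. Feireisl, E. Rocca, G. Schimperna, The Oberbeck–Boussinesq approximation and Rayleigh–Bénard convection revisited, arXiv:2402.06554.

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[H] E. Hopf, Ein allgemeiner Endlichkeitssatz der Hydrodynamik, *Math. Ann.* 117 (1941), 764–775.

[LSU] O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, AMS, 1968.

[MM] M. Malisoff, F. Mazenc, *Constructions of Strict Lyapunov Functions*, Springer, 2009.

[S] V. A. Solonnikov, Estimates for solutions of nonstationary Navier–Stokes equations, *J. Soviet Math.* 8 (1977), 467–529.

[T1] R. Temam, *Navier–Stokes Equations: Theory and Numerical Analysis*, 3rd ed., North-Holland, 1984.

[T2] R. Temam, *Infinite-Dimensional Dynamical Systems in Mechanics and Physics*, 2nd ed., Springer, 1997.
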